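\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\PI}{$\mathrm{P_I}$}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\tq}{\tilde q}\newcommand{\tX}{\tilde X}\newcommand{\cQ}{\mathcal Q}
\newcommand{\sA}{\mathsf A}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Connection problem of the quantum first Painlev\'e equation between poles and negative infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We solve a connection problem for the quantum first Painlev\'e equation
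$i\hbar\psi_t=-\frac{\hbar^2}{2}\psi_{yy}-(2y^3+ty)\psi$, for every $\hbar>0$.
A particle that occupies the $n$-th level of the potential well at $t=-\infty$ reaches $y=+\infty$ in finite time, and each arrival corresponds to a pole of a Painlev\'e transcendent.
We prove that the amplitude of the $m$-th arrival has an explicit limiting profile as $m\to\infty$.
Its Fourier transform is a Gaussian times the $n$-th Stieltjes--Wigert polynomial with base $e^{-2\pi\hbar}$, divided by an infinite product with the dual base $e^{-2\pi/\hbar}$.
For a reflecting boundary condition this gives exact transition probabilities.
The ground state, which is the quantum tritronqu\'ee solution, ends in a discrete Gaussian distribution.
The proof constructs the Stokes multipliers of the reduced triconfluent Heun equation as operators, and shows that they commute with those of the Schr\"odinger equation itself.
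\end{abstract}

\textbf{MSC classification (2020):} 34M55, 34M40, 35Q41, 81Q20, 33D45

\section{Introduction}

The Painlev\'e equations are time-dependent Hamiltonian systems whose behaviors in different regions can be related exactly through monodromy data. The first of them (\PI),
\begin{equation}\label{PI}
y_{tt}=6y^2+t,
\end{equation}
describes a particle whose potential well slowly flattens and disappears \cite{Hab}. It has recently appeared in the study of quantum annealing through a first-order transition \cite{RPS}. Its canonical quantization is
\begin{equation}\label{QPI}
i\hbar\,\psi_t=-\tfrac{\hbar^2}{2}\psi_{yy}-(2y^3+ty)\psi,\qquad \hbar>0.
\end{equation}
We show that the connection problem for \eqref{QPI} also has an explicit answer, with no assumption on the size of $\hbar$.

\subsection{The local asymptotic behaviors of quantum \texorpdfstring{\PI}{PI}}

For $t<0$ the potential $-2y^3-ty$ has a well at $y=-\varrho$, with frequency $\omega$ and bottom energy $E_w$, where
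\[
\varrho=(-t/6)^{1/2},\qquad \omega=(-24t)^{1/4},\qquad E_w=-4\varrho^3.
\]
The oscillating solutions of \eqref{PI} stay in this well as $t\to-\infty$. By Kapaev's formula \cite{Kap}, their action $I$ and their Stokes multipliers $s_k$ satisfy
\begin{equation}\label{kapaev}
\Im s_0=1-|s_2|^2=e^{-2\pi I}.
\end{equation}
The real tritronqu\'ee solution has $I=0$. The corresponding quantum states are
$h_{n,t}(y)=(\omega/\hbar)^{1/4}h_n\big((\omega/\hbar)^{1/2}(y+\varrho)\big)$, where $h_n$ is the normalized Hermite function.

At a pole $p$, a solution of \eqref{PI} goes to $y=+\infty$ and comes back. If $H$ is the coefficient of $(t-p)^4$ in its Laurent series, its energy is $(t-p)^{-1}-14H+o(1)$. To describe the quantum analogue, call an entire solution of \eqref{QPI} \emph{admissible} if $\psi(\cdot,t)\in L^2(\R)$ for real $t$, and put
\[
\theta(x,t)=\tfrac45x^{5/2}+tx^{1/2}.
\]
We shall see that an admissible solution satisfies
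\begin{equation}\label{amp}
\psi=2^{-1/2}y^{-\frac34-\frac{i}{2\hbar}}\Big[a_+(t)e^{i\theta(y,t)/\hbar}+i\,a_-(t)e^{-i\theta(y,t)/\hbar}+o(1)\Big],\qquad y\to+\infty.
\end{equation}
We call $a_+$ and $a_-$ its \emph{outgoing} and \emph{incoming amplitudes}. Computing the current at $y=+\infty$ gives
\begin{equation}\label{flux}
\frac{d}{dt}\langle\psi,\psi'\rangle=\overline{a_-}\,a'_--\overline{a_+}\,a'_+
\end{equation}
for two admissible solutions. Thus $|a_+(p)|^2dp$ is the probability of a pole in $dp$, and $i\hbar\partial_p$ plays the role of $-14H$. Continuing through the pole means feeding $a_+$ back as an incoming amplitude.

\subsection{Connection problems of \texorpdfstring{\PI}{PI} and its quantization}

Connection formulas for \eqref{PI} at infinity are due to Kapaev and Kitaev \cite{Kap,KK}; see \cite{Cl} for open questions. Long, Li and Wang \cite{LLW} connected the pole data $(p,H)$ to the behavior at $-\infty$ for large $|H|$. They obtained the asymptotics of the $m$-th pole data of the real tritronqu\'ee solution; see also \cite{Mas}. They also found numerically that the $m$-th poles of the oscillating solutions fill the $m$-th member of a family of regions resembling Brillouin zones. We consider the quantum form of their problem:
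\begin{quote}
If the particle is in the $n$-th level at $t=-\infty$, what is the amplitude of its $m$-th pole?
\end{quote}

Earlier work on the quantum side is mainly algebraic or formal. Equations of the type \eqref{QPI} arise from the classical Lax pairs when $\hbar$ takes special imaginary values \cite{ZZ}. Formal expansions of irregular conformal blocks and quantum tau functions are studied in \cite{IILZ,BST}. The monodromy surfaces were quantized in \cite{MR}, and quantum Stokes matrices of linear systems are studied in \cite{Xu}. Bertola, Cafasso and Rubtsov \cite{BCR} derived noncommutative Stokes relations for the second Painlev\'e equation, and asked for an analytic treatment of operator-valued Stokes data. We know of no earlier formula, proved or conjectured, for the transition amplitudes of \eqref{QPI}.

Our derivation of the quantum relations from a formal monodromy follows the idea of \cite{BCR}. The commutation of two dual families of operators is suggested by Faddeev's modular double \cite{Fad} and by the monodromy of degenerate fields in conformal field theory \cite{BPZ,ILT}. The use of commuting operators of infinite order to determine a function goes back to \cite{SKK}.

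\subsection{Monodromy theory for the non-stationary RTHE}

At a pole, the Lax equation of \PI{} reduces to the reduced triconfluent Heun equation (RTHE) $Y''=(4x^3+2px-28H)Y$; see \cite{LLW,Mas}. Replacing $(p,-14H)$ by $(t,i\hbar\partial_t)$ gives the case $\epsilon=1$ of
\begin{equation}\label{RTHE}
\epsilon^2Y_{xx}=\cQ(x)Y,\qquad \cQ(x)=4x^3+2tx+2\kappa\partial_t,\qquad \kappa=i\hbar .
\end{equation}
The case $\epsilon=i\hbar$ is \eqref{QPI}. We treat both cases together, and put a tilde on objects belonging to the second when they must be distinguished.

On the Riemann surface of $\log x$ put
\[
\mu=-\tfrac34+\tfrac{\kappa}{2\epsilon^2},\qquad
e_k=x^\mu e^{-(-1)^k\theta/\epsilon},\qquad
\phi_k=\tfrac25(\arg\epsilon+k\pi),\qquad k\in\Z.
\]
The \emph{$k$-th ray} is $\arg x=\phi_k$, and $e_k$ decays along it. The following analogue of Sibuya's theorem \cite{Sib} is proved in Appendix A.

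\begin{lemma}\label{canon}
Let $U\subset\C$ be open. For each $a(t)$ holomorphic in $U$ there is a unique solution $Y_k[a]$ of \eqref{RTHE}, holomorphic in $\C\times U$, with
\[
Y_k[a]=e_k\,(a+o(1)),\qquad x\to\infty,\quad|\arg x-\phi_k|\le 2\pi/5,
\]
locally uniformly in $t$. This formula may be differentiated. For every solution $Y$ in $\C\times U$, the limit $W_kY=\lim Y/e_{k+1}$ along the $k$-th ray exists, and
$Y=Y_k[W_{k+1}Y]+Y_{k+1}[W_kY]$.
\end{lemma}

Since $W_kY_{k\pm1}[a]=a$, we can define the \emph{Stokes operators} $X_k$ by
\begin{equation}\label{stokes}
Y_{k+1}[a]-Y_{k-1}[a]=Y_k[iX_ka].
\end{equation}
They are local operators on holomorphic functions of $t$, and $iX_k$ is the quantum version of $s_k$. We write
\[
q=e^{-2\pi\hbar},\qquad \tq=e^{-2\pi/\hbar}.
\]
Then $Y_{k+5}=e^{2\pi i\mu}Y_k$, where $e^{2\pi i\mu}=iq^{1/2}$ for $\epsilon=1$ and $e^{2\pi i\mu}=i\tq^{-1/2}$ for $\epsilon=i\hbar$. In particular $X_{k+5}=X_k$.

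For $\epsilon=i\hbar$ the second ray is the negative axis. Hence the admissible solutions are $\Psi[u]=2^{-1/2}\tilde Y_2[u]$ with $u$ entire. By \eqref{stokes} they satisfy \eqref{amp} with
\begin{equation}\label{apm}
a_+=(1-\tX_0\tX_1)u,\qquad a_-=\tX_1u .
\end{equation}

Section \ref{sec:main} states the results and proves a corollary. Section \ref{sec:proof} proves the theorems, and Section \ref{sec:disc} lists what remains open. The appendices contain the estimates and the Stokes geometry.

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:alg}
For all $j,k$:
\begin{enumerate}
\item[(i)] $X_{k+2}X_{k+3}=1-q^{1/2}X_k$ and $X_{k+3}X_{k+2}=1-q^{-1/2}X_k$. Consequently $X_{k+2}X_k=qX_kX_{k+2}$. The $\tX_k$ satisfy the same relations with $q$ replaced by $\tq^{-1}$.
\item[(ii)] $X_j\tX_k=\tX_kX_j$ on entire functions.
\end{enumerate}
\end{theorem}

By (ii), the $X_j$ act on the solutions of \eqref{QPI} and respect the passage through a pole. They are the conserved quantities of the problem. The next theorem shows that the question of the introduction is well posed.

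\begin{theorem}\label{thm:exist}
For each $n\ge0$ there are admissible solutions $\psi_n^{(m)}$, $m\ge1$, unique up to a common constant phase, with the following properties.
\begin{enumerate}
\item[(i)] $\psi_n^{(1)}$ has no incoming wave, and $\min_{\alpha\in\R}\|\psi_n^{(1)}(\cdot,t)-e^{i\alpha}h_{n,t}\|\to0$ as $t\to-\infty$.
\item[(ii)] For $m\geq2$, the incoming amplitude of $\psi_n^{(m)}$ is the outgoing amplitude of $\psi_n^{(m-1)}$, and $\|\psi_n^{(m)}(\cdot,t)\|\to0$ as $t\to-\infty$.
\end{enumerate}
Their outgoing amplitudes $a_n^{(m)}$, $n\ge0$, $m\ge1$, are orthonormal in $L^2(\R)$.
\end{theorem}

Thus $a_n^{(m)}$ is the amplitude of the $m$-th pole. To describe it, let $Q=4x^3+2tx+2E$ with $t,E$ real, and put
\[
J(t,E)=\lim_{R\to\infty}\Big(\int_{-R}^R\sqrt{\max(Q,0)}\,dx-\theta(R,t)\Big).
\]
For $t>0$, $Q$ has one real zero $\eta_0$ and two zeros $\eta_1=\overline{\eta_2}$, with $\Im\eta_1>0$. We take $\sqrt Q>0$ on $(\eta_0,\infty)$ and continue it into the upper and lower half-planes.

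\begin{lemma}\label{boutroux}
For $t>0$ the equation $J(t,E)=0$ has a unique solution $E_*(t)=e_*t^{3/2}$. For $E=E_*(t)$ put
\[
\sigma(t)=\frac1{\pi i}\int_{\eta_0}^{\eta_1}\sqrt Q\,dx,\qquad
\tau=\int_{\eta_2}^{+\infty}\frac{dx}{\sqrt Q}\Big/\int_{\eta_0}^{+\infty}\frac{dx}{\sqrt Q}.
\]
Then $\sigma$ is a positive multiple of $t^{5/4}$, $\tau$ is a constant with $\Re\tau=\frac12$, and $2\sigma'\partial_EJ=1$.
\end{lemma}

The proof is in Appendix B. This is the Boutroux curve. In terms of the constant $C_0\approx2.00486$ of \cite{LLW}, $e_*=2(2C_0)^{-3/2}$.

With the usual notation for $q$-shifted factorials and $q$-binomial coefficients, the Stieltjes--Wigert polynomials are
\[
P_n(x)=\frac{(-1)^nq^{n/2}}{(q;q)_n^{1/2}}\sum_{j=0}^n\qb nj_q q^{j^2+j/2}(-x)^j .
\]
They are orthonormal for any measure with moments $q^{-j-j^2/2}$ \cite[\S2.7]{Sz}. Define
\begin{equation}\label{G}
G_n(\nu)=\frac{\hbar^{1/4}}{(\tq;\tq)_\infty^{1/2}}\;
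\frac{P_n(q^{-\nu})\,e^{-\pi\hbar(\tau\nu^2-\nu+1/2)}}{(-\tq^{1/2}e^{-2\pi i\nu};\tq)_\infty},\qquad
B_n(s)=\int_\R G_n(\nu)e^{-2\pi i\nu s}d\nu .
\end{equation}
Poisson summation and Jacobi's triple product give
\begin{equation}\label{prob}
|G_n(\nu)|^2=P_n(q^{-\nu})^2\,\frac{q^{(\nu-1)^2/2}}{\sum_{l\in\Z}q^{(\nu+l)^2/2}} .
\end{equation}
Completing the square shows that, on each coset $\vartheta+\Z$, the weight $|G_0|^2$ gives the variable $q^{-\nu}$ the moments $q^{-j-j^2/2}$. These are the discrete measures of \cite{Chi}. So the $G_n$ are orthonormal in each $\ell^2(\vartheta+\Z)$, and hence in $L^2(\R)$.

\begin{theorem}[Connection formula]\label{thm:main}
Let $\hbar>0$. The phases in Theorem \ref{thm:exist} can be chosen so that the following hold.
\begin{enumerate}
\item[(i)] $X_0a_n^{(m)}=q^{n+1/2}a_n^{(m)}$ and $X_2a_0^{(m)}=0$.
\item[(ii)] There are real numbers $\chi_m$, independent of $n$, with $\chi_{m+1}-\chi_m\to0$, such that as $m\to\infty$
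\begin{equation}\label{main}
a_n^{(m)}(t)=e^{i\chi_m}\sqrt{\sigma'(t)}\;e^{-\frac{2i}{5\hbar}tE_*(t)}\,B_n\big(\sigma(t)-m+\tfrac12\big)+\text{error}.
\end{equation}
The main term is taken to be zero for $t\le0$. The error tends to zero in $L^2(\R)$, and it is $o(\sqrt{\sigma'(t)})$ uniformly for bounded $\sigma(t)-m$.
\item[(iii)] If $\sigma(p_m)=m-\frac12$, then $|a_n^{(m)}(t)|\le C_nm^{1/10}(1+m^{1/5}|t-p_m|)^{-4}$ for real $t$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) is Kapaev's formula \eqref{kapaev} with $I=\hbar(n+\frac12)$, and it holds without corrections. By (ii), if $p$ is the position of the $m$-th pole, then $\sigma(p)-m+\frac12$ has the limiting density $|B_n|^2$. The conjugate variable $\nu$ measures the Laurent parameter, through $-14H=E_*+2\pi\hbar\sigma'\nu$, and has the density \eqref{prob}. For $n=0$ and $\hbar\to0$, both $\sigma(p)-m+\frac12$ and $\hbar\nu$ concentrate at zero. This agrees with the asymptotics of the tritronqu\'ee pole data in \cite{LLW}.
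\end{remark}

We now close the system by the reflecting condition $a_+=e^{2\pi i\vartheta}a_-$, with $\vartheta$ real.

\begin{corollary}\label{cor}
The series $\psi_n^\vartheta=\sum_{m\ge1}e^{-2\pi i\vartheta(m-1/2)}\psi_n^{(m)}$ converges in $L^2(\R)$, uniformly for $t$ bounded above, and so do the series of amplitudes in $L^2(-\infty,t)$. The sum has norm one, satisfies the reflecting condition, and starts in the $n$-th level. As $t\to+\infty$ its outgoing amplitude is
\[
e^{i\chi(t)}\sqrt{\sigma'}\,e^{-\frac{2i}{5\hbar}tE_*}\Big[\sum_{l\in\Z}(-1)^lG_n(\vartheta+l)\,e^{-2\pi i(\vartheta+l)\sigma}+o(1)\Big],\qquad \chi(t)=\chi_{\lfloor\sigma(t)\rfloor}.
\]
\end{corollary}

\begin{proof}
By \eqref{flux} and (iii),
$\|\psi_n^{(m+1)}(\cdot,t)\|^2\le\int_{-\infty}^t|a_n^{(m)}|^2=O(m^{-7})$.
This gives the convergence and the behavior at $-\infty$. The reflecting condition follows from Theorem \ref{thm:exist}(ii). Applying \eqref{flux} to the partial sums shows that the norm is constant. By (iii), the terms with $|m-\sigma(t)|>M$ contribute at most $C\sqrt{\sigma'}(M^{-3}+o(1))$ to the amplitude. Insert \eqref{main} in the other terms, let $M\to\infty$, and use Poisson summation.
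\end{proof}

The $l$-th term has the energy $E_*+2\pi\hbar\sigma'(\vartheta+l)$. To first order this is the Bohr--Sommerfeld level $2J=2\pi\hbar(\vartheta+l)$. Its flux during one period $1/\sigma'$ is $|G_n(\vartheta+l)|^2$. So \eqref{prob} is the probability of the transition from the $n$-th level at $-\infty$ to the level $\nu\in\vartheta+\Z$ at $+\infty$. For $n=0$ it is a discrete Gaussian. The parameter $\vartheta$ is a Bloch quasi-momentum for the passage from one pole to the next.

\section{Uniform asymptotics and proof of the theorems}\label{sec:proof}

The commutation in Theorem \ref{thm:alg} is proved first. Near $t=-\infty$ we then show that the ground state is annihilated by $X_2$ and $\tX_1$. Near $t=+\infty$ the Stokes operators become exponentials of linear operators, and the resulting equations force a Gaussian.

\subsection{Estimates for the Stokes operators}

Fix $(T,E)\in\C^2$ and put $Q=4x^3+2Tx+2E$. Let $\Theta$ be the primitive of $\sqrt Q$ with $\Theta=\theta(x,T)+o(1)$ at infinity. The Stokes lines are the level curves of $\Re(\Theta/\epsilon)$ issuing from the zeros of $Q$. They divide the plane into strip domains and five half-plane domains, one for each ray \cite[Ch.~3]{Fed}.

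The pseudo-distance $\operatorname{dist}=\inf\int|\Re(d\Theta/\epsilon)|$ therefore collapses the plane to a planar tree. Its vertices are the components of the Stokes graph, its finite edges are the strips, and its infinite edges are the half-planes. A path is \emph{progressive} if $\Re(\Theta/\epsilon)$ is monotone along it; it then projects to a geodesic. It is \emph{strictly} progressive if it avoids the zeros and $|\Re(d\Theta/\epsilon)|\ge c|d\Theta|$. With $x'\to\infty$ on the $k$-th ray, define
\[
d_k(x)=\lim\big[\operatorname{dist}(x,x')-(-1)^k\Re(\theta(x',T)/\epsilon)\big],\qquad
\ell_k=\min_x\big(d_{k-1}(x)+d_{k+1}(x)\big).
\]
These quantities are multiplied by $N$ under $(x,T,E)\mapsto(N^{2/5}x,N^{4/5}T,N^{6/5}E)$.

Near the negative $t$-axis we use the notation
\[
\zeta=\tfrac45t\omega,\qquad d=-\frac{\Re\zeta}{2\hbar},\qquad \gamma=\frac\pi8,\qquad
\Sigma=\Big\{-\tfrac{11}{10}\gamma<\arg(-\zeta)<\tfrac1{10}\gamma\Big\}.
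\]
Note that $d\zeta/dt=\omega$.

\begin{lemma}\label{geom}
\begin{enumerate}
\item[(i)] For real $(T,E)$ we have $\min(\ell_0,\ell_4)<0$, unless $T\le0$ and $E=E_w(T)$, or $T>0$ and $E=E_*(T)$.
\item[(ii)] Let $E=E_w(T)$ with $\zeta\in\Sigma$. Then $\ell_2=-\Im\zeta$, $\ell_1\le|\Im\zeta|$ and $\tilde\ell_2=-2d$. At $x=-\varrho$ we have $\tilde d_0=\tilde d_2=-\tilde d_1=d$. If $T$ is real, then on the real axis $\tilde d_2\le2d$, and $\tilde d_0$ decreases strictly to $0$ on $[-\varrho,2\varrho]$ and vanishes beyond it.
\item[(iii)] Let $E=E_*(T)$. Then $\Theta(\eta_1)=-\Theta(\eta_2)=\pi i\sigma$, $\tilde\ell_1=-2\pi\sigma/\hbar$ and $\tilde\ell_2=4\pi\sigma/\hbar$. The hypothesis of Lemma \ref{wkb} below holds for $X_1$ and $\tX_0$ with $\eta=\eta_1$, and for $X_{-1}$ and $\tX_{-1}$ with $\eta=\eta_2$.
\end{enumerate}
\end{lemma}

This is proved in Appendix B. The next three lemmas are proved in Appendix A. The first two also hold for $\kappa=-i\hbar$. For $N\ge1$ put
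\[
\|a\|_r=\sup\big\{|e^{-E(t-T)/\kappa}a(t)|:\ |t-T|\le rN^{-1/5}\big\}.
\]

\begin{lemma}\label{upper}
Fix $(T_0,E_0)\in\C^2$, numbers $\delta,r>0$, and a sufficiently large $K$. There are $C,R$ and a neighborhood $\mathcal N$ of $(T_0,E_0)$ such that the following hold when $(N^{-4/5}T,N^{-6/5}E)\in\mathcal N$ and $x=N^{2/5}\xi$. Here $d_k$ and $\ell_k$ refer to $(T_0,E_0)$.
\begin{enumerate}
\item[(a)] $\|Y_k[a](x,\cdot)\|_r\le Ce^{N(d_k(\xi)+\delta)}\|a\|_R$ for $|\xi|\le K$.
\item[(b)] $\|W_kY\|_r\le Ce^{N(d_k(\xi)+\delta)}\big(\|Y(x,\cdot)\|_R+\|Y_x(x,\cdot)\|_R\big)$ for $|\xi|\le K$.
\item[(c)] $\|Y_k[a]/e_k\|_r\le Ce^{N\delta}\|a\|_R$ for $|\xi|\ge K$ and $|\arg\xi-\phi_k|\le2\pi/5$.
\item[(d)] $\|X_ka\|_r\le Ce^{N(\ell_k+\delta)}\|a\|_R$.
\end{enumerate}
Parts (a) and (c) also hold for $(1+|x|)^{-3/2}\partial_xY_k[a]$.
\end{lemma}

By compactness, the exponential factors are at most $e^{CN}$ whenever $N\ge1+|T|^{5/4}+|E|^{5/6}$. We call this the \emph{crude bound}.

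\begin{lemma}\label{wkb}
Suppose that for $(T_0,E_0)$ a strictly progressive path comes in along the $(k-1)$-th ray and leaves along the $(k+1)$-th ray. Suppose that it separates one simple zero $\eta$, together with the end of the $k$-th ray, from the other zeros. Put $\Lambda(T,E)=2(-1)^k\Theta(\eta)/\epsilon$. Then, for suitable $\mathcal N$ and $R$, uniformly as $N\to\infty$,
\[
\big\|e^{-\Lambda}X_ka+\exp\big(\Lambda_T(t-T)+\Lambda_E(\kappa\partial_t-E)\big)a\big\|_r=o(\|a\|_R).
\]
\end{lemma}

\begin{lemma}\label{transp}
Let $X_k^{\mathsf t}$ be the Stokes operators for $\kappa=-i\hbar$. Let $b$ be a Gaussian, and let $a$ be entire and $O(e^{C|t|^{3/2}})$ in each horizontal strip. Then $\int_\R(X_ka)\,b\,dt=\int_\R a\,(X_k^{\mathsf t}b)\,dt$.
\end{lemma}

\subsection{The two families of Stokes operators}

\textbf{Proof of Theorem \ref{thm:alg}.} Applying \eqref{stokes} twice in each direction gives
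\[
Y_2[a]=Y_0[(1-X_0X_1)a]+Y_{-1}[iX_1a],\qquad
Y_{-3}[a]=Y_{-1}[(1-X_{-1}X_{-2})a]-Y_0[iX_{-2}a].
\]
Now use $Y_2=e^{2\pi i\mu}Y_{-3}$, and shift the indices. This gives the first two relations in (i). The third follows by computing $X_{k+2}X_{k+3}X_{k+2}$ in two ways.

For (ii), put $\epsilon_1=1$ and $\epsilon_2=i\hbar$, so that $\kappa=\epsilon_1\epsilon_2$. Let $D_i=\epsilon_i\partial_{x_i}$ and $\cQ_i=\cQ(x_i)$. Consider entire functions $F,V$ of $(x_1,x_2,t)$ with
\begin{equation}\label{two}
(x_1-x_2)V=(D_1+D_2)F,\qquad D_1^2F=\cQ_1F+\epsilon_1V,\qquad D_2^2F=\cQ_2F-\epsilon_2V .
\end{equation}
This system is invariant when the indices are exchanged and $V$ is replaced by $-V$. Subtract the last two equations, and apply $D_1+D_2$ to the last. This shows that \eqref{two} holds exactly when $(F,V)^{\mathsf T}$ is annihilated by
\[
D_1-\begin{pmatrix}-D_2&x_1-x_2\\4(x_1^2+x_1x_2+x_2^2)+2t&D_2\end{pmatrix}
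\quad\text{and}\quad
D_2^2-\cQ_2+\epsilon_2\begin{pmatrix}0&1\\4x_1+8x_2&0\end{pmatrix}.
\]
This is the quantized Lax pair of \PI. Three entries of the commutator vanish identically, and the lower left one is $4(\epsilon_1\epsilon_2-\kappa)=0$. Solve the second equation for one value of $x_1$, and then the first, using Lemma \ref{volt}. It follows that $F,V,D_2F,D_2V$ can be prescribed at one point as arbitrary entire functions of $t$. If $x_1\ne x_2$, we may instead prescribe $\mathbf F=(F,D_2F)^{\mathsf T}$ and $D_1\mathbf F$.

\emph{The limit $x_1\to\infty$.} Eliminating $V$ gives
\begin{equation}\label{vec}
D_1^2\mathbf F=\cQ_1\mathbf F+\frac{\epsilon_1}{x_1-x_2}(D_1+\mathsf N)\mathbf F,\qquad
\mathsf N=\begin{pmatrix}0&1\\ \cQ_2&0\end{pmatrix}.
\end{equation}
For fixed $x_2$, Lemma \ref{canon} holds for this equation, with $\C^2$-valued amplitudes and with $e_j$ replaced by $x_1^{1/2}e_j$; see Appendix A.

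Put $r_1=(-1)^jx_1^{1/2}$ and $\mathbf F=x_1^{1/2}e_j\mathbf w$. Removing this prefactor changes $\cQ_2$ into $\cQ_2-2\epsilon_2r_1$, and $V$ into $-2r_1w_1+o(1)$. The two large terms cancel in the last equation of \eqref{two}. So the limiting amplitudes satisfy $D_2\mathbf w=\mathsf N\mathbf w$, which is \eqref{QPI}.

Hence the solutions of \eqref{two} correspond bijectively to pairs of solutions of \eqref{QPI}, through their amplitudes on two adjacent rays. Let $F_j^{(1)}[\psi]$ be the solution that decays on the $j$-th ray with amplitude $(\psi,D_2\psi)^{\mathsf T}$. By symmetry we have $F_k^{(2)}[Y]$ for each solution $Y$ of \eqref{RTHE} with $\epsilon=1$.

\emph{The joint limit.} Put $r_2=(-1)^kx_2^{1/2}$. Let $x_1,x_2\to\infty$ with a fixed ratio, $x_1$ on the $j$-th or an adjacent ray, and $x_2$ on the $k$-th or an adjacent ray. The rays of the two equations never coincide, so $x_1\ne x_2$. We claim that
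\begin{equation}\label{joint}
F_j^{(1)}\big[\tilde Y_k[a]\big]=(-1)^j(r_1-r_2)\,e_j(x_1)\,\tilde e_k(x_2)\,(a+o(1)).
\end{equation}
To see this, write $\mathbf F=x_1^{1/2}e_j\tilde e_k\,(w_1,r_2^3w_2)^{\mathsf T}$. At $x_1=\infty$ we have $\mathbf w=(a,-2a)^{\mathsf T}+o(1)$. Scale $x_1$ by $|x_2|$, and integrate \eqref{vec} along a strictly progressive path avoiding $x_2$. The limit principle \eqref{transport} applies with $N=|x_2|^{5/2}$. The terms containing $\partial_t$ disappear in the limit, and the transport equation is
\[
-4r_1^3\,\partial_{x_1}\mathbf w=\Big[-2r_2-\frac{2r_1r_2^2}{x_1-x_2}+\frac{r_2^3}{x_1-x_2}\begin{pmatrix}0&1\\4&0\end{pmatrix}\Big]\mathbf w .
\]
Its solution is $\mathbf w=(1-r_2/r_1)(a,-2a)^{\mathsf T}$, which proves \eqref{joint}. The same formula holds for $F_k^{(2)}[Y_j[a]]$, with the factor $(-1)^k(r_2-r_1)$.

Expand $F_j^{(1)}[\tilde Y_k[a]]$ in the four families $F_{k'}^{(2)}[Y_{j'}[\,\cdot\,]]$, where $j'\in\{j,j+1\}$ and $k'\in\{k,k+1\}$. Evaluate on the $j$-th and $k$-th rays, with a ratio for which the four exponential rates are distinct. Comparing terms, starting from the largest, gives
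\[
F_{jk}[a]:=(-1)^jF_j^{(1)}\big[\tilde Y_k[a]\big]=-(-1)^kF_k^{(2)}\big[Y_j[a]\big].
\]
These two expressions and \eqref{stokes} yield
\[
F_{j,k+1}-F_{j,k-1}=iF_{jk}\tX_k,\qquad F_{j+1,k}-F_{j-1,k}=iF_{jk}X_j.
\]
The differences in $j$ and $k$ commute, and $F_{jk}$ is injective. This proves (ii).\qed

\subsection{The limit \texorpdfstring{$t\to-\infty$}{t to minus infinity}}\label{sec:minus}

\textbf{Proof of Theorem \ref{thm:exist}.} Put $\mathcal E(t)=e^{-2itE_w/(5\hbar)}$ and write
\[
\psi=(\omega/\hbar)^{1/4}\mathcal E(t)\,\phi(x,\zeta),\qquad x=(\omega/\hbar)^{1/2}(y+\varrho).
\]
With $g=2(-\hbar/30\zeta)^{1/2}$, equation \eqref{QPI} becomes
\begin{equation}\label{scaled}
i\phi_\zeta=\Big[-\tfrac12\partial_x^2+\tfrac12x^2-gx^3+\frac{ig}{2\hbar}\partial_x-\frac{i}{10\zeta}\big(x\partial_x+\tfrac12\big)\Big]\phi .
\end{equation}

\emph{Step 1: a cone estimate.} Let $\beta=\pi/20$. Choose a smooth curve $\Gamma(r)$ with $|\Gamma'|=1$ and $0\le\arg\Gamma'\le\beta$, such that $\Gamma(r)=r$ for $r\le1$ and $\arg\Gamma'=\beta$ for $r\ge2$. Restrict $\phi$ to $x=L\Gamma(r/L)$. We use either a large constant $L$ (the \emph{fixed contour}) or $L=\delta_0/|g|$ with a small constant $\delta_0$ (the \emph{moving contour}).

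Along a half-line $\zeta=\zeta_0+se^{-i\gamma}$, $s\le0$, in $\Sigma$, equation \eqref{scaled} reads $\phi_s=-\mathcal A\phi$ in $L^2(dr)$. The motion of the contour only adds a term $O(|r/\zeta|)\partial_r$.

The arguments of $(dx/dr)^{-2}$ and $x^2$ lie in a compact subinterval of $(\gamma-\pi,\gamma)$. So does that of $-gx^3$ when $|r|/L$ is large. For the other $r$ we have $|gx^3|\le C\delta_0|x|^2$. Hence, as $L,|\zeta|\to\infty$,
\[
\Re\langle f,\mathcal Af\rangle=\int\big(A_1|f_r|^2+A_2|f|^2\big)dr+o(1)\int\big(|f_r|^2+r^2|f|^2\big)dr .
\]
Here $A_1\ge c$ and $A_2\ge cr^2$, while $A_1\to\frac12\sin\gamma$ and $A_2\to\frac12r^2\sin\gamma$ locally uniformly.

Let $\Pi_n$ be the projection on $h_0(r),\dots,h_n(r)$, with $\Pi_{-1}=0$. By Rellich's theorem and weak lower semicontinuity,
\[
\Re\langle f,\mathcal Af\rangle\ge\big((n+\tfrac32)\sin\gamma-o(1)\big)\|f\|^2\quad\text{if }\Pi_nf=0.
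\]
Also $\mathcal Ah_j$ and $\mathcal A^*h_j$ converge to their harmonic oscillator values. So $\rho_1=\|\Pi_n\phi\|$ and $\rho_2=\|(1-\Pi_n)\phi\|$ satisfy
\[
\dot\rho_1\ge-(n+\tfrac12)\rho_1\sin\gamma-\varepsilon(\rho_1+\rho_2),\qquad
\dot\rho_2\le-(n+\tfrac32)\rho_2\sin\gamma+\varepsilon(\rho_1+\rho_2),
\]
where $\varepsilon\to0$ as $L,|\zeta_0|\to\infty$.

The cone $\rho_2\le\sqrt\varepsilon\rho_1$ is therefore forward invariant. A solution outside it at $\zeta_0$ is outside it for all $s<0$, and then $\rho_2\ge ce^{(n+5/4)\Im\zeta}$. We conclude that
\begin{equation}\label{cone}
\|\phi\|=O(e^{(n+1)\Im\zeta})\text{ on the half-line}\quad\Longrightarrow\quad
\|(1-\Pi_n)\phi\|\le\sqrt\varepsilon\,\|\Pi_n\phi\|\text{ at }\zeta_0 .
\end{equation}
For $n=-1$ the conclusion is that $\phi=0$.

\emph{Step 2: the ground state.} We use a standard theorem on parabolic equations \cite{KT,Tan}. Suppose that the generator is given by forms with a fixed domain that depend holomorphically on time and satisfy a G\aa rding inequality for an open cone of time directions. Then the Cauchy problem has a unique solution, and it is holomorphic in that cone.

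On the fixed contour, solve \eqref{scaled} along the ray $\arg(-\zeta)=-\gamma$, starting at $\zeta=-je^{-i\gamma}$ with the value $h_0$. These solutions stay in the cone with $n=0$. In that cone
\begin{equation}\label{logder}
\big|\partial_\zeta\log\langle h_0,\phi\rangle+i/2\big|\le C\varepsilon .
\end{equation}
Normalize them at one point and take a weak limit as $j\to\infty$. We obtain a nonzero solution on the far part of the ray, lying in the cone and holomorphic near the ray. It extends to an entire function of $x$ by the local Cauchy theorem of Appendix A. It is square integrable on both ends of the contour, so $\tilde W_2\psi=\tilde W_0\psi=0$. Thus
\[
\psi=\Psi[u_0],\qquad \tX_1u_0=0 .
\]

The parabolic theorem also applies to \eqref{QPI} on the contour $y=\Gamma(r)$, for the directions $-3\beta<\arg dt<0$. There the growth rate of the norm is $O(1+|t|^{3/2})$. Our ray has the direction $-2\beta$ in the $t$-plane, so the cones issuing from it cover the plane. Hence $u_0$ is entire.

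The far points of any parallel half-line in $\Sigma$ are reached from the ray in bounded time, along directions close to $e^{-i\gamma}$. So \eqref{cone} applies with $n=0$, and \eqref{logder} holds throughout the far part of $\Sigma$. This gives $\|\phi\|\le Ce^{\Im\zeta/2+\varepsilon_0|\zeta|}$, where $\varepsilon_0$ is as small as we like if $L$ is large. By Cauchy's estimates and \eqref{scaled}, the same bound holds for $\phi$ and $\phi_x$ at complex $|x|\le1$.

Say that an entire function $u$ has \emph{type} $f(\zeta)$ if, for every $\delta>0$,
\[
|u|\le C|\mathcal E|\exp\big(f-d+(\varepsilon_0+\delta)|\zeta|\big)
\]
in the far part of each closed subsector of $\Sigma$. We apply Lemma \ref{upper} with $E=E_w(T)$ and $N=|\zeta|$. Since $u_0=\sqrt2\,\tilde W_1\psi$, part (b) and Lemma \ref{geom}(ii) show that $u_0$ has type $\frac12\Im\zeta$. By part (d), the operators $X_2$, $X_1$ and $\tX_2$ add $-\Im\zeta$, $|\Im\zeta|$ and $-2d$ to the type, respectively.

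Conversely, let $u$ have type $f$ and $\tX_1u=0$. Then $\tilde Y_2[u]=\tilde Y_0[u]$. Both halves of the moving contour are progressive, because $d\Theta/\epsilon=\pm(x^2-2gx^3)^{1/2}dx$ and $|\arg((x^2-2gx^3)^{1/2}dx/dr)|<\pi/2$ for the appropriate root. Hence $\tilde d_2\le d$ on the left half and $\tilde d_0\le d$ on the right half. Parts (a) and (c) give
\begin{equation}\label{back}
\|\phi\|\le Ce^{f+(\varepsilon_0+\delta)|\zeta|}
\end{equation}
on the moving contour.

By Theorem \ref{thm:alg}(ii), the $X_j$ preserve the kernel of $\tX_1$. The function $X_2u_0$ has type $-\frac12\Im\zeta$. So \eqref{back} and \eqref{cone} with $n=-1$ show that
\begin{equation}\label{ann}
X_2u_0=0 .
\end{equation}

\emph{Step 3: decay as $t\to+\infty$.} The bound on the ray, the parabolic growth rate and the crude bound give $|u_0|\le Ce^{C|t|^{5/2}}$ in $\C$. For $\eta\ge1$ let $M(t)=\|\psi(\cdot+i\eta,t)\|_{L^2(\R)}$. The asymptotics of Lemma \ref{canon} give $M(0)\le Ce^{C\eta^{5/2}}$. On the line $\Im y=\eta$ the imaginary part of the potential is at most $2\eta^3-t\eta$. Therefore
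\[
\hbar M'\le(2\eta^3-t\eta)M\qquad(t\in\R).
\]
Take $\eta=\delta T^{1/2}$ with $\delta$ small and $T$ large. Then $M\le e^{-cT^{5/2}}$ on $[T/2,2T]$.

The function $t\mapsto\psi(\cdot+i\eta,t)\in L^2(0,1)$ is bounded by $e^{CT^{5/2}}$ for $|t|\le2T$. By the two-constants theorem it is bounded by $e^{-cT^{5/2}/2}$ for $|t-T|\le\delta_1T$, with $\delta_1$ small. Lemma \ref{upper}(b) now gives $u_0=O(e^{-c|t|^{5/2}})$ in a sector around the positive axis.

By the crude bound, the same decay holds for every $u$ obtained from $u_0$ by Stokes operators, and $\|\Psi[u](\cdot,t)\|\to0$ as $t\to+\infty$. All such $u$ satisfy the growth condition in Lemma \ref{transp}.

\emph{Step 4: excited states.} Put $u_j=X_1^ju_0$ and $\mathcal C_n=\operatorname{span}(u_0,\dots,u_n)$. Theorem \ref{thm:alg}(i) gives $X_0X_1=1-q+qX_1X_0$ and $X_1X_4=qX_4X_1$. With \eqref{ann} it also gives $X_0u_0=q^{1/2}u_0$ and $X_4u_0=q^{-1/2}u_0$. Therefore
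\begin{equation}\label{fock}
X_4u_j=q^{-j-1/2}u_j,\qquad X_0u_j=q^{j+1/2}u_j+(1-q^j)u_{j-1}.
\end{equation}
The second formula shows that no $u_j$ vanishes. So $\dim\mathcal C_n=n+1$, and $X_0,X_4$ act invertibly on $\mathcal C_n$.

Each $u\in\mathcal C_n$ has type $(n+\frac12)|\Im\zeta|$, and the amplitudes of $\Psi[u]$ are $a_+=u$ and $a_-=0$. Let $\zeta\to-\infty$ along the real axis. By \eqref{back} and \eqref{cone}, $\|(1-\Pi_n)\phi\|=o(\|\phi\|)$ on the moving contour. On the part $r\ge L$ of this contour, and on the real half-line $x\ge L$, we have $\tilde d_0\le d-c_0|\zeta|$. Here $c_0>0$ does not depend on $\varepsilon_0$, so we may assume $\varepsilon_0<\min(c_0,1/2\hbar)$. Then $\phi$ is exponentially small in $L^2$ on these parts, and $\|(1-\Pi_n)\phi\|\to0$ also in $L^2(\R)$.

By \eqref{flux} and Step 3, $\langle\Psi[u],\Psi[u']\rangle\to\langle u,u'\rangle$ as $t\to-\infty$. So $u\mapsto\Pi_n\phi$ is asymptotically an isometry of $\mathcal C_n$ onto the span of $h_0,\dots,h_n$. Choose a unit vector $a_n^{(1)}\in\mathcal C_n\ominus\mathcal C_{n-1}$. By induction on $n$, the solution $\psi_n^{(1)}=\Psi[a_n^{(1)}]$ has property (i).

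\emph{Step 5: the later poles.} For $u\in\mathcal C_n$ define $v_k=v_k[u]$ by
\begin{equation}\label{vk}
v_{-1}=0,\qquad v_0=u,\qquad v_k=-\frac{\tq^{2k}}{1-\tq^k}\,\tX_2v_{k-1}\quad(k\ge1).
\end{equation}
Theorem \ref{thm:alg}(i), the equation $\tX_1u=0$ and induction give
\begin{equation}\label{dual}
\begin{aligned}
\tX_4v_k&=\tq^{-k-1/2}v_k,&\qquad \tX_3v_k&=\tq^{k+1/2}v_k-\tq^{2k}v_{k-1},\\
\tX_1v_k&=\tq^kv_{k-1},& \tq^{k+1}\tX_0v_k&=(1-\tq^{k+1})v_{k+1}+\tq^{2k+3/2}v_k .
\end{aligned}
\end{equation}
In \eqref{apm} we have $1-\tX_0\tX_1=\tq^{-1/2}\tX_3$. So $\Psi[\tq^{-k-1}v_{k+1}]$ has
\[
a_-=v_k,\qquad a_+=v_{k+1}-\tq^{k+1/2}v_k .
\]
Its norm tends to zero as $t\to-\infty$. Indeed, on the negative axis $v_{k+1}$ has type $-2d$, while $\tilde d_2\le2d$ and both amplitudes have type $0$. Parts (a) and (c) of Lemma \ref{upper} bound the norm by $Ce^{-d+(\varepsilon_0+\delta)|\zeta|}$.

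Consider the linear map sending $\prod_{i=1}^k(z+\tq^{i-1/2})$ to $v_k$. Under it, the passage from $a_-$ to $a_+$ is multiplication by $z$. Let $a^{(m)}[u]$ be the image of $z^{m-1}$. The corresponding combinations of the above solutions have property (ii). The $q$-binomial theorem and its inverse give
\begin{equation}\label{binom}
v_k=\sum_{i=0}^k\qb ki_{\tq}\tq^{i^2/2}a^{(k+1-i)},\qquad
a^{(k+1)}=\sum_{i=0}^k\qb ki_{\tq}(-\tq^{1/2})^iv_{k-i}.
\end{equation}
Integrating \eqref{flux} over $\R$ gives $\langle a^{(m)}[u],a^{(m')}[u']\rangle=\delta_{mm'}\langle u,u'\rangle$. This is the orthonormality. It also shows that
\begin{equation}\label{norm}
\langle v_k[u],v_k[u']\rangle=N_k\langle u,u'\rangle,\qquad N_k\to N_\infty\in(0,\infty).
\end{equation}

Finally, let $\psi$ and $\psi'$ both satisfy (i). By \eqref{flux}, their inner product has a limit at $-\infty$, and this limit has modulus one. So $\psi'-\lambda\psi\to0$ at $-\infty$ for a constant $\lambda$. This difference has no incoming wave, so its norm cannot increase, and it vanishes. The same argument gives uniqueness in (ii).\qed

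\subsection{The limit \texorpdfstring{$t\to+\infty$}{t to plus infinity}}

\textbf{Proof of Theorem \ref{thm:main}.} Let $\sigma(T_k)=k+\frac12$ and $s=\sigma'(T_k)(t-T_k)$. Let $\mathcal S_k(t)$ be the quadratic Taylor polynomial of $\frac25tE_*(t)$ at $T_k$. Define a unitary map from $L^2(dt)$ to $L^2(ds)$ by
\[
(\mathcal U_ka)(s)=\sigma'(T_k)^{-1/2}e^{i\mathcal S_k(t)/\hbar}a(t).
\]
Fix $j$, and put $v=v_k[u_j]$ and $f_k=\mathcal U_kv$. By \eqref{norm}, $f_k$ is bounded in $L^2$.

For $z=(s_0,\nu_0)\in\R^2$ and a function $g$, write $g_z(s)=e^{2\pi i\nu_0(s-s_0)}g(s-s_0)$. Put
\[
\Phi(z)=\int f_k\,g^0_z\,ds,\qquad g^0(s)=e^{-s^2}.
\]
In terms of $t$, $\Phi(z)=\int v\varphi\,dt$. Here $\varphi$ is $e^{iE(t-T)/\hbar}$ times a Gaussian of width comparable to $k^{-1/5}$ centered at $T$, where
\[
T=T_k+\frac{s_0}{\sigma'(T_k)},\qquad E=E_*(T_k)+E_*'(T_k)(T-T_k)+2\pi\hbar\sigma'(T_k)\nu_0 .
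\]
The first two steps prove that, uniformly in $k$,
\begin{equation}\label{tight}
|\Phi(z)|\le C(1+|z|)^{-5}.
\end{equation}

\emph{Step 1: the region $|z|\ge\delta k$.} Put $N=k+|T|^{5/4}+|E|^{5/6}$. Let $X$ be a Stokes operator of either family, with exponent $\ell$. Apply Lemma \ref{upper}(d) to $X^{\mathsf t}\varphi$ at the points $t$ with $|t-T|\le\delta_1N^{4/5}$. Elsewhere use the crude bound, which is beaten by the factor $e^{-ck^{2/5}|t-T|^2}$. For every $\delta'>0$ this gives
\[
\|X^{\mathsf t}\varphi\|_{L^2}\le Ce^{N(\ell+\delta')}
\]
when $(N^{-4/5}T,N^{-6/5}E)$ is near a given point, at which $\ell$ is evaluated.

By \eqref{fock}--\eqref{dual} and commutation, $v$ has the four representations
\[
v=X_4v^{(1)}=X_0v^{(2)}=\tq^{2k}\tX_2v^{(3)}=\tq^{-k}\tX_1v^{(4)}.
\]
The $v^{(i)}$ are bounded in $L^2$ by \eqref{norm}. Lemma \ref{transp} then bounds $|\Phi(z)|$, up to a factor $Ce^{\delta'N}$, by the exponential of each of
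\[
\ell_4,\qquad\ell_0,\qquad\tilde\ell_2-4\pi k/\hbar,\qquad\tilde\ell_1+2\pi k/\hbar .
\]
These four expressions are homogeneous in $(k,T,E)$. By Lemma \ref{geom}, one of the first two is negative off the two exceptional rays. On the ray $E=E_w(T)$ the third is negative. On the ray $E=E_*(T)$ the third is negative if $\sigma(T)<k$, and the fourth if $\sigma(T)>k$.

After rescaling to $N=1$, only the point with $E=E_*(T)$ and $\sigma(T)=k$ remains. The condition $|z|\geq\delta k$ keeps us away from it. By compactness, $|\Phi(z)|\le Ce^{-cN}$. Since $|z|\le CN^{6/5}$, this proves \eqref{tight} in the region $|z|\ge\delta k$.

\emph{Step 2: the region $|z|\le\delta k$.} Put
\[
\sA=2\pi is+i\hbar\tau\partial_s,\qquad \sA^*=i\hbar\partial_s-\sA .
\]
Use Lemma \ref{wkb} with $N=k$. By Lemmas \ref{boutroux} and \ref{geom}(iii), the value of $\Lambda$ at $z=0$, and its linear part $\mathsf L$ after conjugation by $\mathcal U_k$, are as follows:
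\[
\begin{array}{c|cccc}
X&X_4&X_1&\tX_4&\tX_0\\\hline
\Lambda&2\pi i(k+\frac12)&-2\pi i(k+\frac12)&2\pi(k+\frac12)/\hbar&2\pi(k+\frac12)/\hbar\\
\mathsf L&\sA&\sA^*&\sA/i\hbar&-\sA^*/i\hbar
\end{array}
\]
Let $\mathcal G$ be the family of Gaussians $e^{-s^2+bs+b'}$, with $b,b'\in\C$. It is invariant under the exponentials of these operators. Put $[g]=\sup_{|\Im s|\le1}e^{|s|}|g(s)|$. For fixed $g\in\mathcal G$ we have
\begin{equation}\label{packet}
\int(\mathcal U_kXv)\,g_z\,ds=-e^{\Lambda(T,E)}\int f_k\,\big(e^{\mathsf L^{\mathsf t}}g+r\big)_z\,ds ,
\end{equation}
where $[r]\to0$ as $\delta\to0$ and $k\to\infty$.

To verify this, transpose $X$ by Lemma \ref{transp}. Lemma \ref{wkb} gives the stated limit for bounded $s-s_0$. It gives the bound $Ce^{C|s-s_0|-c|s-s_0|^2}$ for $|s-s_0|\le\delta_1k$, and the crude bound covers the remaining $s$. The inversion formula for $\Phi$ also gives, for holomorphic $g$,
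\begin{equation}\label{conv}
\Big|\int f_k\,g_z\,ds\Big|\le C[g]\int_{\R^2}(1+|z-z'|)^{-8}|\Phi(z')|\,dz' .
\end{equation}

Now $v$ is an eigenfunction of $X_4$ and of $\tX_4$. For these two operators, $\Re\Lambda(T,E)$ minus the logarithm of the eigenvalue equals
\[
\pi\hbar\nu_0+O(1+\delta|z|)\qquad\text{and}\qquad2\pi\big(s_0/\hbar+\nu_0\Im\tau\big)+O(\delta|z|),
\]
respectively. For small $\delta$ and $|z|\ge M_0$, one of them has modulus at least $cM_0$. If it is negative, use \eqref{packet} with $g=g^0$. If it is positive, use $g=e^{-\mathsf L^{\mathsf t}}g^0$ and solve for $\Phi(z)$. In both cases
\[
|\Phi(z)|\le\delta''\int(1+|z-z'|)^{-8}|\Phi(z')|\,dz',\qquad M_0\le|z|\le\delta k,
\]
where $\delta''$ is as small as we like for suitable $\delta,M_0$ and large $k$.

By Step 1, $M=\sup(1+|z|)^5|\Phi|$ is finite. The last inequality gives $M\le C+M/2$, and \eqref{tight} follows. By inversion,
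\begin{equation}\label{decay}
|f_k(s)|\le C(1+|s|)^{-4},
\end{equation}
and the sequence $f_k$ is precompact in $L^2\cap L^\infty$.

\emph{Step 3: identification of the limit.} Let $f$ be the limit of a subsequence. By \eqref{packet} at $z=0$, for all $g\in\mathcal G$,
\[
\int f\,e^{\sA^{\mathsf t}}g=q^{-j-1/2}\int fg,\qquad \int f\,e^{\sA^{\mathsf t}/i\hbar}g=-\int fg .
\]
So the entire function $w\mapsto e^{-\pi\hbar(2j+1)w}\int f\,e^{w\sA^{\mathsf t}}g$ has the periods $1$ and $1/i\hbar$. It is therefore constant. Differentiating gives $\sA f=\pi\hbar(2j+1)f$ in the sense of distributions.

Write $f(s)=\int\hat f(\nu)e^{-2\pi i\nu s}d\nu$. Then $\sA=\partial_\nu+2\pi\hbar\tau\nu$, and hence
\[
\hat f=\text{const}\cdot q^{-j\nu}\,e^{-\pi\hbar(\tau\nu^2-\nu)} .
\]

The constants are related by the other two operators. Since $v_k[u_{j+1}]=X_1v_k[u_j]$, the limit for $j+1$ is $e^{\sA^*}$ applied to the limit for $j$. As $\sA^*=2\pi\hbar\nu-\sA$, this multiplies $\hat f$ by a fixed nonzero multiple of $q^{-\nu}$.

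Next, by \eqref{dual}, the weak limit of $\mathcal U_kv_{k+1}$ is that of $\tq^{k+1}\mathcal U_k\tX_0v_k$. By the table, it equals
\[
-\tq^{1/2}e^{-\partial_s+\sA/i\hbar}f=-e^{-\partial_s}e^{\sA/i\hbar}f=f(s-1).
\]
The first equality uses $[-\partial_s,\sA/i\hbar]=-2\pi/\hbar$. On bounded sets of $s$, the maps $\mathcal U_k$ and $\mathcal U_{k+1}$ differ asymptotically by a unit translation.

Together with \eqref{norm}, these facts show the following. There are phases $\chi_k$ with $\chi_{k+1}-\chi_k\to0$ such that, for $u\in\mathcal C_n$,
\begin{equation}\label{limit}
e^{-i\chi_{k+1}}\mathcal U_kv_k[u]\to f_u,\qquad \hat f_u=R_u(q^{-\nu})\,e^{-\pi\hbar(\tau\nu^2-\nu)},
\end{equation}
in $L^2\cap L^\infty$. Here $u\mapsto R_u$ is a linear bijection from $\mathcal C_n$ onto the polynomials of degree at most $n$.

\emph{Step 4: conclusion.} Insert \eqref{limit} in the second formula of \eqref{binom}, with $k=m-1$. The coefficients are $O(\tq^{i/2})$ and tend to $(-\tq^{1/2})^i/(\tq;\tq)_i$. The $i$-th term is translated by $i$ units. By Euler's identity, the limiting profile of $a^{(m)}[u]$ has the Fourier transform
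\[
\hat f_u(\nu)\sum_{i\ge0}\frac{(-\tq^{1/2}e^{-2\pi i\nu})^i}{(\tq;\tq)_i}
=\frac{\hat f_u(\nu)}{(-\tq^{1/2}e^{-2\pi i\nu};\tq)_\infty}.
\]
This is $G_0$ times a polynomial in $q^{-\nu}$ of the same degree as $R_u$. The map from $u$ to this function is isometric, because $u\mapsto a^{(m)}[u]$ is. So it sends the unit vector of $\mathcal C_n\ominus\mathcal C_{n-1}$ to $G_n$, up to a constant phase, which we absorb in $\psi_n^{(1)}$. Undoing $\mathcal U_{m-1}$ proves (ii). Part (iii) follows from \eqref{decay} and \eqref{binom}, since the coefficients decay geometrically.

It remains to prove (i). By commutation it suffices to take $m=1$, and the second assertion is \eqref{ann}. Under $u\mapsto f_u$, which is a multiple of an isometry, $X_4$ and $X_1$ become $e^{\sA}$ and $e^{\sA^*}$. They are therefore mutually adjoint on $\bigcup_n\mathcal C_n$. With $\|u_0\|=1$, formula \eqref{fock} gives
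\[
\langle u_i,u_j\rangle=q^{-ij-(i+j)/2},\qquad
\langle u_i,X_0u_j\rangle=q^{1/2}(q^i+q^j-q^{i+j})\langle u_i,u_j\rangle .
\]
So $X_0$ is symmetric. It is triangular with diagonal entries $q^{n+1/2}$, and (i) follows.\qed

\section{Discussions}\label{sec:disc}

We have connected the oscillator levels of \eqref{QPI} at negative infinity with the amplitudes of its distant poles. The mutually orthogonal spaces spanned by $\{a_n^{(m)}:n\ge0\}$ are the quantum counterparts of the regions found numerically in \cite{LLW}. Several questions are not settled here.
\begin{enumerate}
\item[(1)] We treated the states that start in the well. The counterparts of the singular solutions of \eqref{PI}, which have infinitely many poles on the negative axis, should correspond to the negative spectrum of $X_0$. They are needed to complete the transition matrix to a unitary one.
\item[(2)] Theorem \ref{thm:main} gives no rate of convergence, and no closed form for finite $m$. In particular the escape amplitude $a_0^{(1)}$, an entire solution of $X_2a=\tX_1a=0$, deserves further study.
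\item[(3)] The proof of Theorem \ref{thm:alg} is insensitive to the reality of $\hbar$, but the other proofs use conservation of probability. A connection formula for imaginary $\hbar$, which is the case related to the classical tau function, would need a different argument.
\end{enumerate}

\appendix
\section{Proof of Lemmas \ref{canon} and \ref{upper}--\ref{transp}}

We start with a form of Ovsyannikov's estimate \cite{Ovs}.

\begin{lemma}\label{volt}
Let $K(s,s')=K_0+K_1\partial_t$ for $s'<s$ in an interval. Suppose that the matrices $K_i$ are holomorphic in $|t-T|<r$ and bounded there by $g_i(s')$. Put $I_i=\int g_i<\infty$, and let $6I_1\le\rho<r$. For bounded holomorphic $w_0$, the equation $w=w_0+\int_{s'<s}Kw\,ds'$ has a unique bounded holomorphic solution in $|t-T|<r-\rho$. It is given by the Neumann series, and $|w|\le4e^{2I_0}\sup|w_0|$.
\end{lemma}

\begin{proof}
Use Cauchy's estimate with a loss of radius $\rho/n$ in each of $n$ steps. The $n$-th term is then at most
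\[
\frac{(I_0+nI_1/\rho)^n}{n!}\sup|w_0|\le e^{2I_0}(e^{1/3}/2)^n\sup|w_0|.
\]
Uniqueness follows from the same estimate, applied on a short interval at a time.
\end{proof}

On a bounded path, write \eqref{RTHE} as a system for $(Y,Y_x/\Lambda)$. Then $I_1=O(1/\Lambda)$, which is arbitrarily small. So Cauchy data holomorphic in any open set $U$ determine a unique solution in $\C\times U$. This \emph{local Cauchy theorem} applies equally to \eqref{scaled}.

On unbounded paths we use equations of the form
\begin{equation}\label{weq}
w''-2Pw'=\mathcal Lw,
\end{equation}
where $P$ is scalar and $\mathcal L$ has first order in $\partial_t$. Let the path $x(s)$ have unit speed, with $\Re(P\dot x)\le-\lambda(s)<0$ and $|\dot\lambda|\le\lambda^2$. Put
\[
k(s,s')=\int_{s'}^s\exp\Big(2\int_{s'}^{s''}P\,dx\Big)dx(s'').
\]
Then $|k(s,s')|\le1/\lambda(s')$, and \eqref{weq} is equivalent to
\[
w(s)=w(s_0)+k(s,s_0)w'(s_0)+\int_{s_0}^sk(s,s')\,\mathcal Lw\,dx(s').
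\]
Moreover $|w'|\le|w'(s_0)|+\sup|\mathcal Lw|/\lambda$. Lemma \ref{volt} applies when the coefficients of $\mathcal L/\lambda$ are integrable. The path may start at infinity, and then the first two terms are replaced by a prescribed limit. If it ends at infinity, then $w$ has a limit there.

We also need a \emph{limit principle} for paths starting at infinity. Suppose that $P/N\to P_0$ and $\mathcal L/N\to\mathcal L_0$, that $\lambda/N$ is fixed, and that the coefficients of $\mathcal L/\lambda$ have an integrable majorant. Then $Nk(s,s')\to-1/2P_0(s')$. By dominated convergence in the Neumann series, $w$ tends to the solution of
\begin{equation}\label{transport}
-2P_0w'=\mathcal L_0w .
\end{equation}
This holds also at an infinite endpoint, and uniformly for bounded initial values.

\begin{proof}[Proof of Lemma \ref{canon}]
Put $\varepsilon=(-1)^k\epsilon$ and $Y=e_kw$. The choice of $\mu$ cancels the terms of order $x^{1/2}$, and we obtain \eqref{weq} with
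\[
P=\frac{\theta_x}{\varepsilon}-\frac\mu x,\qquad
\epsilon^2\mathcal L=2\kappa\partial_t-\frac{t^2}{4x}+\varepsilon\big(\mu-\tfrac14\big)tx^{-3/2}-\epsilon^2\frac{\mu(\mu-1)}{x^{2}}.
\]
Every large point $x_0$ of the stated sector is reached by a path that starts along the $k$-th ray and stays in $|x|\ge c|x_0|$, with $\lambda=c|x|^{3/2}$. For example, take a polygon in the plane of $x^{5/2}/\varepsilon$ on which the real part decreases. Then $I_0,I_1=O(|x_0|^{-1/2})$, which gives $Y_k[a]$. Integrating outwards along the $k$-th ray, with $e_{k+1}$ in place of $e_k$, gives $W_k$.

The map $\mathsf M(a,b)=Y_k[a]+Y_{k+1}[b]$ has the left inverse $\mathsf W=(W_{k+1},W_k)$. So $\Pi=1-\mathsf M\mathsf W$ is an idempotent, which we let act on Cauchy data. Now regard $\kappa$ as a complex variable. All the constructions are holomorphic in $\kappa$ and commute with multiplication by it. At $\kappa=0$ the equation is an ordinary one, so $\Pi=0$ by counting dimensions. Hence $\Pi f=\Pi^nf=O(\kappa^n)$ for every $n$, and $\Pi=0$ identically. This proves the decomposition and the uniqueness.

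For \eqref{vec}, substitute $\mathbf F=x_1^{1/2}e_k\mathbf w$ and absorb the scalar term $D_1/(x_1-x_2)$ in $P$. The coefficients of $\mathcal L$ are again bounded for large $x_1$, so the same proof applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{upper}]
Conjugation by $e^{E(t-T)/\kappa}$ adds $2E$ to $\epsilon^2\mathcal L$. On the above paths in $|x|\ge KN^{2/5}$ we get $I_0=O(NK^{-1/2})$ and $I_1=O(N^{-1/5})$. For large $K$ this gives (c), and the corresponding bound for outward integration.

On a bounded path in $\xi$, put $\hat t=N^{1/5}(t-T)$, $\hat Q=N^{-6/5}Q$ and $\mathbf Y=(Y,\epsilon N^{-1}Y_\xi)^{\mathsf T}$. After the same conjugation,
\[
\epsilon\,\mathbf Y_\xi=N\begin{pmatrix}0&1\\\hat Q&0\end{pmatrix}\mathbf Y+\begin{pmatrix}0&0\\2\xi\hat t+2\kappa\partial_{\hat t}&0\end{pmatrix}\mathbf Y .
\]
Cut the path into finitely many short pieces. On each, choose a constant norm in which the growth rate of the first term is at most $N(|\Re(\hat Q^{1/2}\dot\xi/\epsilon)|+\delta')$. This is possible also at zeros of $\hat Q$, and it persists for nearby parameters. The second term does not depend on $N$. By Lemma \ref{volt} it costs a constant factor and a constant loss of radius in $\hat t$.

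Choose the path nearly minimizing for $d_k(\xi)$, and absorb powers of $N$ in $e^{N\delta}$. This gives (a) and (b), uniformly in $\xi$ by a finite covering. Finally $iX_k=-W_{k+1}Y_{k-1}$. So (d) follows from (a) and (b) at a point minimizing $d_{k-1}+d_{k+1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{wkb}]
Put $\varepsilon=(-1)^k\epsilon$, $Z=\partial_T\Theta$, $U=\partial_E\Theta$ and $L=\int Z\,dU=\frac12\log x+o(1)$. Write $a=e^{E(t-T)/\kappa}b$. Along the path write
\[
Y_{k-1}[a]=\sqrt2\,Q^{-1/4}\exp\Big(\frac{E(t-T)}\kappa+\frac{\Theta+(t-T)Z}{\varepsilon}+\frac{\kappa L}{\epsilon^2}\Big)w ,
\]
so that $w=b$ at the initial point. In the variables $\xi,\hat t$ we obtain \eqref{weq} with
\[
P=-N\hat Q^{1/2}/\varepsilon+P_1,\qquad \mathcal L=2N\kappa\epsilon^{-2}\partial_{\hat t}-P_1^2+P_1',
\]
where $P_1=O((1+|\xi|)^{-1/2})$ and $P_1'=O((1+|\xi|)^{-3/2})$. By \eqref{transport}, $w=b(t+\kappa U/\varepsilon)+o(1)$.

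Compared with continuation near infinity, the path makes one clockwise turn around $\eta$. This multiplies $Q^{-1/4}$ by $i$. It changes $\Theta$ into $2\Theta(\eta)-\Theta$, and similarly $Z$ and $U$. At infinity it adds $2Z(\eta)U(\eta)$ to $L$. Since $\Lambda_T=2Z(\eta)/\varepsilon$ and $\Lambda_E=2U(\eta)/\varepsilon$, we find
\[
-iX_ka=W_{k+1}Y_{k-1}[a]=i\,e^{E(t-T)/\kappa}\,e^{\Lambda+\Lambda_T(t-T)+\kappa\Lambda_T\Lambda_E/2}\big(b(t+\kappa\Lambda_E)+o(1)\big).
\]
This is the assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{transp}]
Let $Y_j^{\mathsf t}$ be the canonical solutions for $\kappa=-i\hbar$. The pairing
\[
\{Y,Y^{\mathsf t}\}=\int_\R\big(Y\,\partial_xY^{\mathsf t}-Y^{\mathsf t}\partial_xY\big)dt
\]
of $Y_i[a]$ and $Y_j^{\mathsf t}[b]$ is independent of $x$, by integration by parts. The crude bound and Lemma \ref{upper}(c) justify this, and allow us to let $x\to\infty$ along a ray under the integral. The two values of $\mu$ add up to $-\frac32$. Hence
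\[
\{Y_j[a],Y_j^{\mathsf t}[b]\}=0,\qquad\{Y_j[a],Y_{j\pm1}^{\mathsf t}[b]\}=(-1)^j\frac4\epsilon\int ab\,dt .
\]
Now evaluate $\{Y_{k+1}[a],Y_{k-1}^{\mathsf t}[b]\}$ by applying \eqref{stokes} to the first entry, and then to the second.
\end{proof}

\section{Proof of Lemmas \ref{boutroux} and \ref{geom}}

Adjacent rays are joined by progressive paths near infinity, so $\min(d_k+d_{k+1})=0$. The four-point identity for a planar tree then gives
\begin{equation}\label{trop}
\ell_{k+2}+\ell_{k+3}=\max(0,\ell_k).
\end{equation}
Suppose that a zero $\eta$ lies on the boundary of the $k$-th half-plane domain. Then it projects to the point where the geodesics between the ends $k-1,k,k+1$ meet. So
\begin{equation}\label{vertex}
\ell_k=-2d_k(\eta)=2d_{k\pm1}(\eta)=2(-1)^k\Re(\Theta(\eta)/\epsilon).
\end{equation}

\emph{The case $E=E_w(T)$.} Here
\[
Q=4(x+\varrho)^2(x-2\varrho),\qquad \Theta=\tfrac45(x+3\varrho)(x-2\varrho)^{3/2}.
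\]
So $\Theta(2\varrho)=0$, and $2\Theta(-\varrho)=\pm i\zeta$ according as $-\varrho$ is reached from above or below.

For $\epsilon=1$ and real $T$, the half-line $x\le2\varrho$ consists of Stokes lines. The domains $2$ and $3$ are bounded by infinite lines from $-\varrho$, and the domain $0$ by infinite lines from $2\varrho$. This persists in $\Sigma$, since finite lines occur only for $\Im\zeta=0$. By \eqref{vertex}, $\ell_2=-\ell_3=-\Im\zeta$ and $\ell_0=0$. By \eqref{trop}, $\ell_1\le|\Im\zeta|$.

For $\epsilon=i\hbar$ there is no finite line in $\Sigma$. The tree has one finite edge, of length $d$. By symmetry at real $T$, the ends $1,2,3$ are attached at $-\varrho$, and the ends $0,4$ at $2\varrho$. Now \eqref{vertex} gives the rest of Lemma \ref{geom}(ii).

\emph{The zeros of $J$.} The function $J$ is continuous, homogeneous and strictly increasing in $E$. For $T\le0$ it vanishes at $E_w(T)$. In particular $J(0,E)$ has the sign of $E$. By homogeneity it has exactly one zero $E_*(T)=e_*T^{3/2}$ for each $T>0$.

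For real $(T,E)$ and $\epsilon=1$ we have $\ell_{-k}=\ell_k$. If $\ell_4\ge0$, then \eqref{trop} gives $\ell_2=0$ and $\ell_0=-\ell_4$. So $\min(\ell_0,\ell_4)<0$ unless all $\ell_k$ vanish. A finite edge separates two adjacent ends from the others, and makes one $\ell_k$ negative. So in the exceptional case the tree has a single vertex. Then $Q$ is positive on no bounded interval between real zeros, since such an interval has positive length in the tree. Hence $J$ is the value of $d_0$ at the largest real zero, which is $0$ by \eqref{vertex}. This proves Lemma \ref{geom}(i).

\emph{The case $E=E_*(T)$.} For $T>0$ and real $E$, continue $\Theta$ to the negative axis, passing once above and once below $\eta_1$. The two branches add up to $2\Theta(\eta_1)$. Their real parts there are $0$ and $\Theta(\eta_0)$. Thus
\begin{equation}\label{real}
2\Re\Theta(\eta_1)=2\Re\Theta(\eta_2)=\Theta(\eta_0)=-J .
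\end{equation}
At $E=E_*$ all periods are therefore imaginary, and $\Theta(\eta_1)=\pi i\sigma$ with $\sigma$ real.

For $\epsilon=1$ there is then no strip domain, so the Stokes graph is connected. By symmetry, $\eta_0$ is joined to $\eta_1$, $\eta_2$ and $-\infty$. The other two lines from $\eta_1$ bound the domain $1$. A path crossing the line from $\eta_0$ to $\eta_1$ has the properties required for $X_1$. Its conjugate serves for $X_{-1}$.

For $\epsilon=i\hbar$ there is no finite Stokes line, as it would give a nonzero real period. One line is $[\eta_0,+\infty)$. The three lines from $\eta_1$ stay in the upper half-plane, because a line crossing the axis would end at $\eta_2$. They tend to the directions $0$, $2\pi/5$ and $4\pi/5$, and bound the domains $0$ and $1$. A strip separates them from the lines of $\eta_0$. Since $\Im\Theta>0$ in this strip, $\sigma>0$.

A path crossing this strip and its conjugate has the properties required for $\tX_0$, and its conjugate serves for $\tX_{-1}$. By \eqref{vertex}, $\tilde\ell_0=\tilde\ell_4=-\tilde\ell_1=2\pi\sigma/\hbar$. By \eqref{trop}, $\tilde\ell_2=4\pi\sigma/\hbar$. This proves Lemma \ref{geom}(iii).

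Finally put $U_j=\partial_E\Theta(\eta_j)=-\int_{\eta_j}^\infty Q^{-1/2}dx$ and $Z_j=\partial_T\Theta(\eta_j)$. By \eqref{real}, $U_1+U_2=U_0=-\partial_EJ$, which gives $\Re\tau=\frac12$. Differentiation along $E=E_*(T)$ gives
\[
Z_1+U_1E_*'=\pi i\sigma',\qquad Z_2+U_2E_*'=-\pi i\sigma'.
\]
Legendre's relation $Z_1U_2-Z_2U_1=\pm\pi i/2$ now yields $2\sigma'\partial_EJ=1$, both factors being positive. In particular $-2\sigma'U_2=\tau$, as used in the table. This completes the proof of Lemma \ref{boutroux}.\qed

\end{document}
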